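# Partial Shifting of Bollobás Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the weighted set-pair inequality of Bollobás for pairs of subspaces of arbitrary dimensions, over any field. A conjecture of Füredi (1984) on set pairs with an intersection threshold follows. The proof shifts ideals in the exterior algebra along one generic vector at a time. It also covers partially skew systems, and it shows that equality forces all pairs to have the same dimensions.

## 1. Introduction

The set-pair inequality of Bollobás [2] is a basic tool of extremal combinatorics. It concerns pairs $(A_i,B_i)$ of finite sets, of sizes $a_i$ and $b_i$, such that $A_i\cap B_j$ is empty exactly when $i=j$. It states that
$$
\sum_i \binom{a_i+b_i}{a_i}^{-1}\ \le\ 1 . \tag{1}
$$
Lovász [11] replaced the sets by subspaces and their sizes by dimensions. Using the exterior algebra, he proved (1) in the uniform case, where all pairs have the same dimensions. The question whether (1) holds for subspaces of varying dimensions has, to our knowledge, remained open; see Scott–Wilmer [13] for a discussion. We answer it affirmatively.

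One reason to ask is a problem about sets. Füredi [5] considered pairs with $|A_i\cap B_i|\le t$ and $|A_i\cap B_j|>t$ for $i\ne j$. He settled the uniform case by reducing it to Lovász's theorem. His conjecture for the general case (see also [6]) is
$$
\sum_i \binom{a_i+b_i-2t}{a_i-t}^{-1}\ \le\ 1 . \tag{2}
$$
Talbot [14] proved a related inequality under different hypotheses, and Hegedüs [6] proved (2) when $a_i+b_i$ is constant.

The closest earlier result for subspaces concerns *skew* systems, in which $A_i$ must meet $B_j$ only for $i<j$. The uniform bound persists for these, by Frankl [4] and Kalai [8], but (1) fails; see Hegedüs–Frankl [7]. Scott and Wilmer [13] recovered (1) for skew systems of real subspaces with $a_1\le a_2\le\cdots$ and $b_1\ge b_2\ge\cdots$. Such an ordering does not exist as soon as one pair is larger than another in both coordinates.

Our method comes from algebraic shifting, which simplifies an ideal in the exterior algebra by a generic change of coordinates [1, 9]. Della Vecchia, Joswig and Lenzen [3] studied *partial* shifts, whose matrices are generic only within a Bruhat cell. They showed that one generic column already turns a simplicial complex into a near cone. They also showed that the partial shift by the $n$-cycle, which is generic in that column only, preserves the Betti numbers. We take from them the idea of stopping after one column. The hypothesis of (1) says that certain submodules form a direct sum. Initial ideals respect inclusions but not sums, so a full shift gives no evident control of this hypothesis. A shift along one vector does.

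We obtain four results. First, (1) holds for subspaces over every field (Corollary 5.3). Second, Füredi's conjecture is true, for sets as well as for subspaces (Corollary 5.4). Third, both statements extend to *layered* systems, which are symmetric within each layer and skew between layers (Theorem 5.2). This theorem contains the inequalities of Bollobás, Lovász, Frankl, Kalai, Füredi, Scott–Wilmer and Hegedüs quoted above. Fourth, equality is possible only for uniform systems.

Section 2 defines layered systems and removes the threshold $t$. Section 3 translates a system into a chain of ideals. The main construction is in Section 4: from a chain in $n$ variables it produces $n$ chains in $n-1$ variables with the same average weight. Section 5 derives the inequality and gives examples of equality, and Section 6 lists some questions. The proofs use no result from the papers cited.

## 2. Bollobás systems

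We write $[m]=\{1,\dots,m\}$ and always assume $m\geq1$.

**Definition 2.1.** Let $t\ge0$. Let $(A_i,B_i)_{i\in[m]}$ be pairs of subspaces of a vector space, of finite dimensions $a_i,b_i\ge t$, and let $h\colon[m]\to[\ell]$ assign a *layer* to each pair. These data form a *layered $t$-system* if

- **(B1)** $\dim(A_i\cap B_i)\le t$ for all $i$;
- **(B2)** $\dim(A_i\cap B_j)>t$ whenever $i\ne j$ and $h(i)\le h(j)$;
- **(B3)** $a_i\le a_j$ and $b_i\ge b_j$ whenever $h(i)<h(j)$.

The *weight* of the system is the left-hand side of (2). A system with a single layer is *symmetric*.

For a symmetric system, (B3) is void. The other extreme, with one pair in each layer and $t=0$, is the setting of Scott and Wilmer. Systems of sets are included, since a set can be replaced by the span of the corresponding standard basis vectors.

**Example 2.2.** We abbreviate $\{2,3\}$ to $23$, and so on. The three pairs
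$$
(1,\,2),\qquad (23,\,14),\qquad (24,\,13)
$$
give a symmetric $0$-system in $\mathbb F^4$ of weight $\frac12+\frac16+\frac16=\frac56$. They cannot be ordered with $a_i$ weakly increasing and $b_i$ weakly decreasing.

The following general position argument is Füredi's [5].

**Lemma 2.3.** *For every layered $t$-system there is a layered $0$-system of the same weight, with dimensions $(a_i-t,b_i-t)$, in a finite-dimensional vector space over an infinite field.*

*Proof.* Extending scalars changes none of the dimensions involved, so we may assume that the field is infinite. We may also replace the ambient space by the sum of all $A_i$ and $B_i$.

Let $t\ge1$. The dual space is not a finite union of proper subspaces. Hence some hyperplane $W$ contains none of the nonzero spaces among the $A_i$, $B_i$ and $A_i\cap B_j$. Intersecting with $W$ lowers the dimension of each of these by exactly one. So the pairs $(A_i\cap W,B_i\cap W)$ form a layered $(t-1)$-system of the same weight. Repeat this $t$ times. ∎

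## 3. Towers of ideals

From now on $V$ is an $n$-dimensional vector space over an infinite field $\mathbb F$, and $E=\bigwedge V$. We write the exterior product as juxtaposition. All ideals are homogeneous, and hence two-sided.

A subspace $C\subseteq V$ generates an ideal $(C)$ with $E/(C)=\bigwedge(V/C)$. We will use the following fact, which one sees by extending a basis of $C$ to a basis of $V$:
$$
\text{if $u_1,\dots,u_c$ is a basis of $C$, then the annihilator of $u_1\cdots u_c$ in $E$ is $(C)$.} \tag{3}
$$

**Definition 3.1.** Let $R=E/I$. A homogeneous element $x\in R$ of degree $a$ is *linear of type $(a,b)$* if its annihilator in $E$ is $(C)$ for a subspace $C\subseteq V$ of dimension $a+b$. Its *weight* is $\binom{a+b}{a}^{-1}$. We call $x$ *full* if $C=V$.

A finite family $X$ of linear elements is *direct* if the sum of the submodules $Ex$, for $x\in X$, is direct. The weight $\operatorname{wt}X$ is the sum of the weights of its members.

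For a linear element, $Ex\cong\bigwedge(V/C)$ is nonzero in degree $a+n-\dim C=n-b$. Thus $b\ge0$, and the weight is defined. The full elements are exactly the nonzero homogeneous elements annihilated by $V$. A linear element is full if and only if $a+b=n$.

**Definition 3.2.** A *tower* in $E$ consists of ideals $I_1\subseteq\dots\subseteq I_{\ell+1}=E$ and, for each $r\in[\ell]$, a possibly empty direct family $X_r$ in $E/I_r$, such that

- **(T1)** $X_r\subseteq I_{r+1}/I_r$;
- **(T2)** if $r<r'$, if $x\in X_r$ has type $(a,b)$, and if $x'\in X_{r'}$ has type $(a',b')$, then $a\le a'$ and $b\ge b'$.

The weight of the tower is $\sum_r\operatorname{wt}X_r$.

For symmetric systems only the case $\ell=1$ is needed. Then a tower is just a direct family in a quotient of $E$.

**Proposition 3.3.** *For every layered $0$-system in $V$ there is a tower in $E$ whose members have the types $(a_i,b_i)$, $i\in[m]$.*

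*Proof.* Let $\alpha_i$ and $\beta_i$ be the products of bases of $A_i$ and $B_i$. Then $\alpha_i\beta_j=0$ if and only if $A_i\cap B_j\neq0$. Put
$$
I_r=\{f\in E : f\beta_j=0 \text{ for all $j$ with } h(j)\ge r\},
$$
and let $X_r$ consist of the classes in $E/I_r$ of the $\alpha_i$ with $h(i)=r$.

The map $f\mapsto(f\beta_j)_{h(j)\ge r}$ embeds $E/I_r$, as a left $E$-module, into a direct sum of copies of $E$. Let $h(i)=r$. By (B1) and (B2), the image of $\alpha_i$ has exactly one nonzero entry, namely $\alpha_i\beta_i$ in position $i$. By (3), the class of $\alpha_i$ therefore has annihilator $(A_i\oplus B_i)$, so it is linear of type $(a_i,b_i)$. Different $i$ occupy different positions, so $X_r$ is direct.

Finally, (B2) gives $\alpha_i\in I_{r+1}$, which is (T1), and (B3) is (T2). ∎

**Example 3.4.** For the system of Example 2.2 we get $I_1=(e_1e_2,\ e_2e_3e_4)$. So $R=E/I_1$ is the exterior face ring of the complex with facets $134$, $23$ and $24$. The element $e_1$ has annihilator $(e_1,e_2)$ and type $(1,1)$. The elements $e_2e_3$ and $e_2e_4$ are full of type $(2,2)$.

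## 4. Shifting along one vector

Let $n\geq 1$ and $0\ne v\in V$. Put $\bar V=V/\langle v\rangle$ and $\bar E=E/(v)=\bigwedge\bar V$. A bar denotes the image in $\bar E$.

### Deletion and link

An ideal $I\subseteq E$ determines two ideals of $\bar E$,
$$
\operatorname{del}I=\{\bar f: f\in I\}\quad\subseteq\quad \operatorname{lk}I=\{\bar f: fv\in I\}.
$$

**Remark 4.1** (Near cones). Let $I$ be the exterior face ideal of a simplicial complex $K$, let $R=E/I$, and let $g$ be an invertible matrix with first column $v$. The faces of the partial shift $\Delta_g(K)$ of [3] that contain the vertex $1$ index a basis of $Rv\cong\bar E/\operatorname{lk}I$. The other faces index a basis of $R/Rv=\bar E/\operatorname{del}I$. For generic $v$, the quotient $\operatorname{lk}I/\operatorname{del}I$ is the reduced cohomology of $K$; compare [1] and [3, §6]. So the two ideals describe the part of the shift that depends on the first column alone.

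We interpolate between deletion and link. For an integer $s$ let
$$
I^{(s)}=\operatorname{del}I+(\operatorname{lk}I)_{>s},
$$
where the subscript denotes the part of degree greater than $s$. This is an ideal of $\bar E$, and
$$
I\subseteq J \text{ and } s\ge s' \quad\text{imply}\quad I^{(s)}\subseteq J^{(s')}. \tag{4}
$$

For $R=E/I$ put $R^{(s)}=\bar E/I^{(s)}$. This is a quotient of $R$, and we write $[x]$ for the class of $x\in R$. In degrees at most $s$ it coincides with $R/Rv$. Since $I^{(s)}\subseteq\operatorname{lk}I$, there is a well-defined homomorphism of left $E$-modules
$$
\mu\colon R^{(s)}\to R,\qquad [x]\mapsto xv .
$$

### Descendants of a direct family

Let $X$ be a direct family in $R$. We call $v$ *generic for $X$* if $vx\ne0$ for every member $x$ that is not full. This excludes finitely many proper subspaces of $V$. As $\mathbb F$ is infinite, there is a nonzero vector which is generic for any given finite number of families. We fix a vector $v$ that is generic for $X$.

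The full members of $X$ form a basis of a graded vector space $P$ with $VP=0$. Choose a homogeneous basis of $P\cap Rv$, extend it to a homogeneous basis of $P$, and replace the full members by this basis. Every nonzero homogeneous element of $P$ is full. Hence the new family is again direct, and it has the same types with the same multiplicities. We call it *adapted to $v$*.

The members of an adapted family are of three kinds.

- The *ordinary* members are those that are not full.
- The *coned* members are the full members in $Rv$. For each we fix a homogeneous $y\in R$ with $x=yv$.
- The *critical* members are the remaining full members. Their classes in $R/Rv$ are linearly independent.

**Definition 4.2.** Let $X$ be adapted to $v$, and let $s$ be an integer. The family $X^{(s)}$ in $R^{(s)}$ consists of the following *descendants*. A member that violates the condition in its row has no descendant.

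| member of type $(a,b)$ | condition | descendant | type of the descendant |
|---|---|---|---|
| ordinary $x$ | none | $[x]$ | $(a,b)$ |
| coned $x=yv$ | $a>s$ | $[y]$ | $(a-1,b)$ |
| critical $x$ | $a\le s$ | $[x]$ | $(a,b-1)$ |

**Proposition 4.3.** *The descendants are linear elements over $\bar E$ of the listed types, and $X^{(s)}$ is direct.*

*Proof.* We treat the three kinds in turn.

Let $x$ be ordinary, with annihilator $(C)$. By genericity $v\notin C$, so the image $\bar C\subseteq\bar V$ has the same dimension as $C$. For $f\in E$ we have the implications
$$
\bar f\in(\bar C)\ \Longrightarrow\ \bar f[x]=0\ \Longrightarrow\ \mu(\bar f[x])=0\ \Longrightarrow\ fv\in(C)\ \Longrightarrow\ \bar f\in(\bar C).
$$
The third holds because $\mu(\bar f[x])=fxv=\pm fvx$. The fourth is (3), applied to the nonzero vector $v$ in $\bigwedge(V/C)$. So all these conditions are equivalent. Hence $[x]$ is linear of type $(a,b)$, and $\mu$ maps $\bar E[x]$ injectively into $Ex$.

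Let $x=yv$ be coned, with $a>s$. Then $\mu([y])=x\neq0$. For $u\in V$ we have $(uy)v=ux=0$. Thus a homogeneous representative of $uy$ maps into $\operatorname{lk}I$. Its degree is $a>s$, so $[uy]=0$. Hence $[y]$ is full of degree $a-1$. Since $\dim\bar V=a+b-1$, its type is $(a-1,b)$. Again $\mu$ maps $\bar E[y]=\mathbb F[y]$ injectively into $Ex$.

The rings $R^{(s)}$ and $R/Rv$ agree in degrees at most $s$. So the classes $[x]$ of the critical members with $a\le s$ are linearly independent. They are annihilated by $\bar V$, so they are full, of type $(a,b-1)$. Moreover $\mu([x])=xv=0$.

It remains to prove directness. Suppose that $\sum_x z_x=0$, where $z_x$ lies in the submodule generated by the descendant of $x$. Apply $\mu$. The critical terms vanish, and every other term $\mu(z_x)$ lies in $Ex$. Since $X$ is direct, each of these is zero. By the injectivity shown above, $z_x=0$ for all ordinary and coned $x$. The critical terms then vanish by linear independence. ∎

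The parameter $s$ should be thought of as the position of $v$ in a random ordering of a basis. In this sense the next lemma is one step of the permutation argument of Lubell [12] and Katona [10].

**Lemma 4.4.** *We have $\displaystyle \frac1n\sum_{s=0}^{n-1}\operatorname{wt}X^{(s)}=\operatorname{wt}X$.*

*Proof.* An ordinary member contributes its own weight for every $s$. A full member has $a+b=n$. If it is coned, then $a\ge1$, and it has a descendant for the $a$ values $s=0,\dots,a-1$. If it is critical, then $a\le n-1$ because $\bar E$ vanishes in degree $n$. It then has a descendant for the $b$ values $s=a,\dots,n-1$. The lemma follows from
$$
\frac an\binom{n-1}{a-1}^{-1}=\binom na^{-1}\quad(a\geq1),\qquad\quad \frac bn\binom{n-1}{a}^{-1}=\binom na^{-1}\quad(b\geq1).\qquad ∎
$$

**Example 4.5.** In Example 3.4 take $v=e_1+e_2+e_3+e_4$. Then $e_2v=e_2e_3+e_2e_4$ in $R$. On the other hand, $e_2e_3\notin Rv$, since this cochain does not vanish on the cycle with edges $23$, $34$, $24$.

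So an adapted family consists of the ordinary member $e_1$, the coned member $e_2v$ and the critical member $e_2e_3$. For $s=0,1$ the descendants are $[e_1]$ and $[e_2]$, of types $(1,1)$ and $(1,2)$. For $s=2,3$ they are $[e_1]$ and $[e_2e_3]$, of types $(1,1)$ and $(2,1)$. All four families have weight $\frac12+\frac13=\frac56$.

### Descendants of a tower

Consider a tower in $E$ and a vector $v$ that is generic for all its families. Adapting $X_r$ replaces members by linear combinations of members, so it preserves (T1) and (T2). We assume that every $X_r$ is adapted to $v$.

**Proposition 4.6.** *For each integer $s$ there is a tower in $\bar E$ whose $r$th family has the same types as $X_r^{(s)}$, with multiplicities, for all $r\in[\ell]$.*

*Proof.* For $r\in[\ell+1]$ put $s_r=s$ if some member of $X_r,\dots,X_\ell$ has degree at most $s$. Otherwise put $s_r=s-1$. The sequence $s_r$ is weakly decreasing. By (4), the ideals $J_r=I_r^{(s_r)}$ form an increasing chain, and $J_{\ell+1}=\bar E$.

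Let $Y_r=X_r^{(s_r)}$. By Proposition 4.3 this is a direct family in $\bar E/J_r$. If $s_r\ne s$, then $X_r$ has no member of degree $s$. So in either case exactly the same members of $X_r$ have descendants for $s_r$ as for $s$.

We verify (T1). The descendant of an ordinary or critical member of $X_r$ is represented by an element of $\operatorname{del}I_{r+1}\subseteq J_{r+1}$. Now let $x=yv\in X_r$ be coned of degree $a>s$, and let $f\in E$ be a homogeneous representative of $y$. Then $fv\in I_{r+1}$, so $\bar f\in\operatorname{lk}I_{r+1}$. By (T2), all members of later families have degree at least $a>s$. Hence $s_{r+1}=s-1<a-1=\deg f$, and $\bar f\in J_{r+1}$.

We verify (T2). Let $x\in X_r$ and $x'\in X_{r'}$ have descendants, where $r<r'$, and let $(a,b)$ and $(a',b')$ be their types. Passing to a descendant lowers each coordinate by at most one.

The inequality $a\le a'$ can therefore be lost only if $a=a'$ and $x'$ is coned. In that case $a+b\ge a'+b'=n$, so $x$ is full. As $a=a'>s$ and $x$ has a descendant, $x$ is coned too, and both first coordinates drop.

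Likewise, $b\ge b'$ can be lost only if $b=b'$ and $x$ is critical. In that case $a'+b'\ge a+b=n$, so $x'$ is full and $a'=a\le s$. Hence $x'$ is critical too, and both second coordinates drop. ∎

## 5. The inequality

**Theorem 5.1.** *Every tower has weight at most $1$. If its weight equals $1$, then all its members have the same type.*

*Proof.* We use induction on $n$. For $n=0$ we have $E=\mathbb F$. A nonempty $X_r$ then forces $I_r=0$, $I_{r+1}=E$ and $|X_r|=1$. So the tower has at most one member, of type $(0,0)$.

Let $n\ge1$. Choose a vector $v$ that is generic for all families, and adapt them to $v$. For $0\le s\le n-1$ let $\mathcal T_s$ be the tower in $\bar E$ from Proposition 4.6. By Lemma 4.4, the weight of the given tower is the average of the weights of the $\mathcal T_s$. By induction it is at most $1$.

Now suppose that the weight equals $1$. Then every $\mathcal T_s$ has weight $1$, and by induction all members of $\mathcal T_s$ have the same type. If the given tower has no full member, it has the same types as $\mathcal T_0$, and we are done. A full member of degree $0$ or $n$ has weight $1$, so it would be the only member. We may thus assume that full members exist and that their degrees lie between $1$ and $n-1$.

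*Claim. If there is a full member of degree $a$, then there are both a coned and a critical member of degree $a$.*

Indeed, the types of $\mathcal T_a$ arise from those of $\mathcal T_{a-1}$ by removing the contributions of the coned members of degree $a$ and adding those of the critical members of degree $a$. Both towers have weight $1$, so one kind cannot occur without the other. This proves the claim.

Let $a$ be the largest degree of a full member, and put $b=n-a$. By the claim, all members of $\mathcal T_{a-1}$ have type $(a-1,b)$, and all members of $\mathcal T_a$ have type $(a,b-1)$. An ordinary member would contribute the same type to both towers, so there is none. If there were a full member of degree $a'<a$, the claim would give a critical member of degree $a'$. Its descendant in $\mathcal T_a$ would have degree $a'\neq a$, which is impossible. Hence all members have type $(a,b)$. ∎

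Our main result follows.

**Theorem 5.2.** *Every layered $t$-system $(A_i,B_i)_{i\in[m]}$, over any field, satisfies*
$$
\sum_{i=1}^m\binom{a_i+b_i-2t}{a_i-t}^{-1}\ \le\ 1 .
$$
*Equality holds if and only if there are $a$ and $b$ with $(a_i,b_i)=(a,b)$ for all $i$ and $m=\binom{a+b-2t}{a-t}$.*

*Proof.* By Lemma 2.3 and Proposition 3.3 there is a tower whose members have the types $(a_i-t,b_i-t)$. Apply Theorem 5.1. If all types agree, then the sum equals $1$ exactly for the stated value of $m$. ∎

**Corollary 5.3.** *Let $A_1,\dots,A_m$ and $B_1,\dots,B_m$ be finite-dimensional subspaces of a vector space such that $A_i\cap B_j=0$ if and only if $i=j$. Then*
$$
\sum_{i=1}^m\binom{\dim A_i+\dim B_i}{\dim A_i}^{-1}\le1 .
$$

*Proof.* The pairs form a symmetric $0$-system. ∎

**Corollary 5.4** (Füredi's conjecture). *Let $A_1,\dots,A_m$ and $B_1,\dots,B_m$ be finite sets, each of size at least $t$, such that $|A_i\cap B_j|\le t$ if and only if $i=j$. Then*
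$$
\sum_{i=1}^m\binom{|A_i|+|B_i|-2t}{|A_i|-t}^{-1}\le1 .
$$
*The same holds for subspaces, with dimension in place of size.*

*Proof.* The subspaces, or the coordinate subspaces spanned by the sets, form a symmetric $t$-system. ∎

For $m\ge2$ the assumption on the sizes is automatic. The remaining examples show that the bound is attained and that (B3) is needed.

**Example 5.5.** Let $a,b\ge t$, and let $T$ be a $t$-set disjoint from $N=[a+b-2t]$. Consider the pairs $(S\cup T,\ (N\setminus S)\cup T)$, where $S$ ranges over the $(a-t)$-subsets of $N$. They form a symmetric $t$-system of weight $1$.

For subspaces there are further extremal systems. A Schläfli double six consists of lines $A_1,\dots,A_6,B_1,\dots,B_6$ in projective $3$-space such that $A_i$ meets $B_j$ exactly for $i\ne j$, while the $A_i$ are pairwise skew. This is a symmetric $0$-system in $\mathbb R^4$ of weight $6/\binom42=1$. Its planes $A_i$ pairwise intersect in zero, so they are not the coordinate planes of any basis.

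**Example 5.6.** Neither half of (B3) can be omitted. Take $t=0$ and place two pairs in consecutive layers. The system $(\{1\},\emptyset),\ (\{2\},\{1\})$ violates only the condition on the $b_i$. The system $(\{1\},\{2\}),\ (\emptyset,\{1\})$ violates only the condition on the $a_i$. Both have weight $\frac32$.

## 6. Outlook

The proof of Proposition 3.3 uses only that certain products $\alpha_i\beta_j$ vanish and that each $\alpha_i\beta_i$ is nonzero and decomposable. In the uniform case, Lovász's argument does not need decomposability.

**Question 6.1.** Let $\alpha_i,\beta_i\in E$ be homogeneous of degrees $a_i,b_i$, with $\alpha_i\beta_j=0$ if and only if $i\ne j$. Does (1) hold?

In a layered system, the pairs $(i,j)$ that are exempt from the intersection condition follow a linear order of the layers. One may try to exempt pairs individually.

**Question 6.2.** Suppose that $A_i\cap B_i=0$ for all $i$. Suppose also that, for $i\neq j$, the equation $A_j\cap B_i=0$ implies $i<j$, $a_i\le a_j$ and $b_i\ge b_j$. Does (1) hold?

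Theorem 5.2 determines the dimensions that occur in an extremal system, but not the system itself.

**Question 6.3.** Which symmetric $t$-systems of sets have weight $1$ when $t\ge1$? Which symmetric $0$-systems of subspaces do?

## References

1. A. Björner and G. Kalai, An extended Euler–Poincaré theorem, *Acta Math.* 161 (1988), 279–303.
2. B. Bollobás, On generalized graphs, *Acta Math. Acad. Sci. Hungar.* 16 (1965), 447–452.
3. A. Della Vecchia, M. Joswig and F. Lenzen, Partial algebraic shifting, arXiv:2410.24044 (2024).
4. P. Frankl, An extremal problem for two families of sets, *European J. Combin.* 3 (1982), 125–127.
5. Z. Füredi, Geometrical solution of an intersection problem for two hypergraphs, *European J. Combin.* 5 (1984), 133–136.
6. G. Hegedüs, On Füredi's conjecture, *Acta Math. Hungar.* (2024).
7. G. Hegedüs and P. Frankl, Variations on the Bollobás set-pair theorem, *European J. Combin.* 120 (2024).
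8. G. Kalai, Intersection patterns of convex sets, *Israel J. Math.* 48 (1984), 161–174.
9. G. Kalai, Algebraic shifting, in *Computational Commutative Algebra and Combinatorics*, Adv. Stud. Pure Math. 33 (2002), 121–163.
10. G. O. H. Katona, Solution of a problem of A. Ehrenfeucht and J. Mycielski, *J. Combin. Theory Ser. A* 17 (1974), 265–266.
11. L. Lovász, Flats in matroids and geometric graphs, in *Combinatorial Surveys*, Academic Press, 1977, 45–86.
12. D. Lubell, A short proof of Sperner's lemma, *J. Combin. Theory* 1 (1966), 299.
13. A. Scott and E. Wilmer, Combinatorics in the exterior algebra and the Bollobás Two Families Theorem, *J. London Math. Soc.* 104 (2021), 1812–1839.
14. J. Talbot, A new Bollobás-type inequality and applications to $t$-intersecting families of sets, *Discrete Math.* 285 (2004), 349–353.
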